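\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\title[On the Serrin condition in one component]{On the Serrin condition in one component for weak solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider weak solutions of the three-dimensional Navier-Stokes equations, with no energy inequality assumed, of which one component belongs locally to a scaling invariant Serrin space $L^p_tL^q_x$, $3<q<\infty$.
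We prove that they satisfy the local energy equality, that the whole velocity lies locally in every space $L^\alpha_tL^\beta_x$ with $2/\alpha+3/\beta>1$, and that the singular set has box dimension zero.
The singular set is empty if the Serrin inequality is strict, or if $L^p_t$ is replaced by $L^{p,1}_t$.
The energy equality, which also holds for $u^3\in L^\infty_tL^3_x$, comes from a truncation of horizontal planes that the pressure does not see.
The other statements rest on a one-component $\varepsilon$-regularity lemma with polynomial constants.
\end{abstract}
\maketitle

\section{Presentation of the problem}

We study the interior regularity of solutions of the Navier-Stokes system
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\Delta u=-\nabla\pi,\qquad \dv u=0
\end{equation}
in a cylinder $\cO=\,]T_1,T_2[\,\times D$, where $D\subset\R^3$ is bounded and open.
A \emph{weak solution} is a pair
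$$
u\in L^\infty(]T_1,T_2[,L^2(D))\cap L^2(]T_1,T_2[,H^1(D)),\qquad \pi\in L^{\frac32}(\cO)
$$
which solves \eqref{NS} in the sense of distributions.
The solutions of J.~Leray \cite{Leray}, in the whole space or in the torus, are weak solutions in every such cylinder.
A point is \emph{regular} if $u$ is bounded near it, and \emph{singular} otherwise.
A weak solution is \emph{suitable} if the distribution
\begin{equation}\label{defect}
\partial_t|u|^2-\Delta|u|^2+2|\nabla u|^2+\dv\big((|u|^2+2\pi)u\big)
\end{equation}
is nonpositive. It is not known whether all weak solutions, or even all Leray solutions, are suitable.

J.~Serrin \cite{Serrin} showed that a weak solution has no singular point if $u\in L^pL^q$ with $\frac2p+\frac3q<1$. His theorem is local and uses no energy inequality. It was later extended to the scaling invariant line
\begin{equation}\label{line}
\frac2p+\frac3q=1,
\end{equation}
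up to the endpoint $q=3$ \cite{ESS}. Since the works \cite{NP,NNP}, it has been asked how much of this remains true when the assumption bears only on the component $u^3$.

For strong solutions in the whole space, scaling invariant criteria involving derivatives of $u^3$ are proved in \cite{CZ,HLLZ} and, recently, in \cite{GXZ,LYZ}.
In Lebesgue spaces, D.~Chae and J.~Wolf \cite{CW} obtained regularity of suitable solutions when $\frac2p+\frac3q<1$. W.~Wang, D.~Wu and Z.~Zhang \cite{WWZ} reached the line \eqref{line} in the whole space, with the Lorentz space $L^{p,1}$ in time.
Under the plain assumption $u^3\in L^pL^q$ with \eqref{line}, regularity is open. In that case a slightly supercritical Morrey bound is known for suitable solutions \cite{CW}, and regularity holds if $u$ also obeys a scaling invariant bound \cite{KN}.

The local results just quoted all start from the local energy inequality. The exception we know of is the theorem of G.~L\'evy \cite{Levy}, which treats Leray solutions that need not be suitable, at the price of two derivatives: $u^3\in L^2W^{2,\frac32}$.

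Our first result shows that the Serrin condition on one component makes suitability automatic.

\begin{theorem}\label{ThEnergy}
Let $3\le q<\infty$ and let $p$ be given by \eqref{line}. Let $(u,\pi)$ be a weak solution in $\cO$ with $u^3\in L^pL^q(\cO)$. Then the local energy equality holds: the distribution \eqref{defect} vanishes in $\cO$.
\end{theorem}

There is no smallness assumption, even for $u^3\in L^\infty L^3$. The usual criteria for the energy equality, from \cite{Lions,Shinbrot} to \cite{LS,CL}, constrain the whole velocity, whereas here $u^1$ and $u^2$ are only in the energy space.

The second result is Serrin's theorem, in its original generality as far as the energy inequality is concerned, with one component instead of three.

\begin{theorem}\label{ThReg}
Let $(u,\pi)$ be a weak solution in $\cO$. Assume that $u^3\in L^pL^q(\cO)$ with $\frac2p+\frac3q<1$, or that $u^3\in L^{p,1}L^q(\cO)$ with \eqref{line} and $3<q<\infty$. Then $u$ and all its space derivatives are locally bounded in $\cO$.
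\end{theorem}

The third result concerns the scaling invariant Lebesgue class itself. It says that the Serrin condition passes from one component to the other two, with an arbitrarily small loss in the exponents.

\begin{theorem}\label{ThCrit}
Let $3<q<\infty$ and let $p$ be given by \eqref{line}. Let $(u,\pi)$ be a weak solution in $\cO$ with $u^3\in L^pL^q(\cO)$, and let $K\subset\cO$ be compact. There is a constant $C$ such that, with
$$
N(\rho):=\exp\big(C|\log\rho|^{1-\frac1p}\big),
$$
the following holds for all small $\rho>0$. After removing from $K$ at most $N(\rho)$ closed parabolic cylinders of radius $\rho$, all remaining points are regular, and almost everywhere on what remains
$$
|u|+|\nabla u|^{\frac12}\le \frac{N(\rho)}{\rho}.
$$
Consequently, the singular points in $K$ form a set of parabolic box dimension zero, and for $1\le\alpha,\beta\le\infty$,
$$
u\in L^\alpha L^\beta(K)\ \text{ if }\ \frac2\alpha+\frac3\beta>1,\qquad
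\nabla u\in L^\alpha L^\beta(K)\ \text{ if }\ \frac2\alpha+\frac3\beta>2.
$$
\end{theorem}

For instance, $u^3\in L^5L^5$ implies that $u$ lies locally in $L^{5-\delta}L^{5-\delta}$, $L^\infty L^{3-\delta}$ and $L^{2-\delta}L^\infty$, for every small $\delta>0$. To our knowledge, Theorem \ref{ThCrit} is new even for a smooth solution approaching its first singular time.

We do not prove that the singular set in Theorem \ref{ThCrit} is empty, so the regularity question on the line \eqref{line} remains open. The integrability we obtain is the most that can be had in the Lebesgue scale without settling it: the bound $u\in L^\alpha L^\beta$ with $\frac2\alpha+\frac3\beta=1$ already implies regularity. Also, the space used in \cite{Levy} has the scaling of the excluded endpoint $q=\infty$, and that theorem is not contained in ours.

\section{Overview of the proof}

To prove the energy equality, one must justify the use of a localized velocity $v$ as a test function. As in \cite{CZ,Levy}, we apply the div-curl decomposition in each horizontal plane. This gives $v=V+Z$, where $V$ is horizontal and divergence free, and $Z$ is determined by $v^3$ up to cutoff terms.

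In every convective term containing $Z$, an integration by parts produces an undifferentiated factor $u^3$. The Serrin condition makes these terms continuous on the energy space, so $Z$ is an admissible test function.

One term is left, the horizontal transport of $V$ tested against $V$. On each plane it is a two-dimensional quantity, bounded by the dissipation on that plane times the square root of the energy $e(t,x_3)$ of $V$ on that plane. We therefore discard the planes where $e$ is large, by testing with $G(e)V$ for a cutoff function $G$. Since $e$ depends only on $t$ and $x_3$, this field is \emph{still divergence free}, and the truncation creates no pressure term. The cutoff is then removed by weak convergence.

Once the solution is known to be suitable, we use the one-dimensional heat kernel as a weight, following \cite{CW,WWZ}. This bounds the scaled energy in horizontal slabs of thickness $\rho$ by a quantity $A$ which grows more slowly than any power of $1/\rho$.

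The next step is to show that $u$ is bounded by $A^C/\rho$ in any slab where the Serrin norm of $u^3$ is below $A^{-C}$. Statements of this kind, with an unspecified dependence on $A$, are proved by compactness in \cite{KRZ,KN}. We need a polynomial dependence, and we get it from the equation on the vertical vorticity $\omega$. Its source $\Omega\cdot\nabla u^3$ is small in $L^1$, so a renormalization in the manner of \cite{DPL,Levy} shows that $\omega$ is bounded in the subcritical space $L^\infty L^2$, up to a small error. At a smaller scale, $u$ is then almost constant on wide horizontal discs. As its energy in the slab is bounded, it is small.

Finally, since $p$ and $q$ are finite, at most $A^C$ slabs fail the smallness condition, and each of them contains at most $A^C$ disjoint cylinders where $u$ is large.

\section{Notations}

We write $x=(x_h,x_3)$, $u^h=(u^1,u^2)$, $\Omega=\rot u$, and $\omega=\partial_1u^2-\partial_2u^1$. The operators $\nabla_h$, $\dv_h$, $\Delta_h$ act in $x_h$, and $L^m_h$ stands for $L^m(\R^2_{x_h})$. In $L^pL^q$, the first exponent refers to time. We write $u^3\in L^{p,1}L^q$ if the nonincreasing rearrangement $g^*$ of $g(t)=\|u^3(t)\|_{L^q}$ satisfies $\int_0^\infty t^{1/p}g^*(t)\,dt/t<\infty$. A prime denotes the conjugate exponent.

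From now on $(p,q)$ satisfies \eqref{line}, with $3\le q<\infty$. We set
$$
\frac1{\bar p}=\frac12-\frac1p,\qquad \frac1{\bar q}=\frac12-\frac1q,\qquad\text{so that}\qquad \frac2{\bar p}+\frac3{\bar q}=\frac32 .
$$
The space of vector fields
$$
\X:=L^2H^1\cap L^3L^3\cap L^{\bar p}L^{\bar q}\quad\text{on }\R\times\R^3
$$
is reflexive and contains $L^\infty L^2\cap L^2H^1$. Test functions are dense in it.

For $i,j\in\{1,2\}$, the operators $R_{ij}=\partial_i\partial_j\Delta_h^{-1}$ are symmetric, and bounded on $L^m(\R^3)$ for $1<m<\infty$. Repeated indices $i,j$ are summed over $\{1,2\}$. We define
$$
\mathbb{Q}_hW:=(R_{1j}W^j,R_{2j}W^j,W^3),\qquad \mathbb{P}_h:=\mathrm{Id}-\mathbb{Q}_h .
$$
These are orthogonal projections in $L^2$. They commute with derivatives and are bounded on $\X$. The field $\mathbb{P}_hW$ is horizontal and divergence free.

For $z=(s,y)$ and $a\in\R$, we use the cylinders and slabs
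$$
Q_r(z):=\,]s-r^2,s[\,\times B(y,r),\qquad \Sigma_r(s,a):=\,]s-r^2,s[\,\times\R^2\times\,]a-r,a+r[,
$$
and the scaled quantities
$$
\cC(r,z):=r^{-2}\int_{Q_r(z)}|u|^3,\qquad \cD(r,z):=r^{-2}\int_{Q_r(z)}|\pi|^{\frac32}.
$$
If $\Sigma=J\times U$, we let $\cE(u,\Sigma):=\esssup_J\int_U|u|^2+\int_\Sigma|\nabla u|^2$. When $\Sigma$ is a slab $\Sigma_r$, or its part above a horizontal disc of radius at least $r$, the Sobolev inequality gives
\begin{equation}\label{sob}
\|u\|^2_{L^\alpha L^\beta(\Sigma)}\le C\,\cE(u,\Sigma),\qquad \frac2\alpha+\frac3\beta=\frac32,\quad 2\le\beta\le6,
\end{equation}
with an absolute constant.

\section{Preliminary lemmas}

We first gather the classical facts that we use. Item (a) is in \cite{Serrin}, (b) in \cite{CKN,Lin,LaSe}, and (c) in \cite[Lemma 2.2]{ESS}. Item (d) is the usual consequence of splitting $\pi$ into a Calder\'on-Zygmund part and a harmonic part.

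\begin{lemma}\label{Classical}
Let $(u,\pi)$ be a weak solution in $\cO$, and let $Q_r(z)\subset\cO$.
\begin{itemize}
\item[(a)] All space derivatives of $u$ are locally bounded on the open set of regular points.
\item[(b)] If the solution is suitable, the singular set has zero one-dimensional parabolic Hausdorff measure.
\item[(c)] There is an absolute $\varepsilon_*>0$ such that, if the solution is suitable and $\cC(r,z)+\cD(r,z)\le\varepsilon_*$, then $|u|+|\nabla u|^{1/2}\le C/r$ on $Q_{r/2}(z)$.
\item[(d)] For $0<\theta\le1$, $\cD(\theta r,z)\le C\theta\,\cD(r,z)+C\theta^{-2}\cC(r,z)$.
\end{itemize}
\end{lemma}

The next lemma describes the truncation of planes. For $G\in C_c^\infty(\R)$ and $U\in\X$, set
$$
e_U(t,x_3):=\|U(t,\cdot,x_3)\|^2_{L^2_h},\qquad \cG(U):=G(e_U)\,U .
$$

\begin{lemma}\label{Chain}
\begin{itemize}
\item[(a)] We have $\|\cG(U)\|_\X\le C\sup_{s\ge 0}\big(|G(s)|+|sG'(s)|\big)\|U\|_\X$, and $\cG$ is continuous on $L^2L^2$.
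\item[(b)] Let $U\in\X$ and $\ell\in\X'$ satisfy $-\iint U\cdot\partial_tW=\ell(W)$ for all test fields $W$. Then $\ell(\cG(U))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\nabla_h\cG(U)=G(e_U)\nabla_hU$ and
$$
\partial_3\cG(U)=G(e_U)\partial_3U+2G'(e_U)\,(U,\partial_3U)_{L^2_h}\,U .
$$
The last term has $L^2_h$ norm at most $2|e_UG'(e_U)|\,\|\partial_3U\|_{L^2_h}$, which gives the bound in (a). The same computation shows that $U\mapsto G(\|U\|^2)U$ is Lipschitz on $L^2_h$, whence the continuity.

Let $J_\tau$ be a mollifier in time with an even kernel. By density, $\ell(J_\tau W)=\iint\partial_tJ_\tau U\cdot W$ for all $W\in\X$. Take $W=\cG(J_\tau U)$, and let $F$ be the primitive of $G$ vanishing at $0$. Since $J_\tau U\in H^1(\R,L^2)$,
$$
\ell\big(J_\tau\cG(J_\tau U)\big)=\frac12\int_\R\frac{d}{dt}\int_\R F(e_{J_\tau U})\,dx_3\,dt=0 .
$$
By (a), $J_\tau\cG(J_\tau U)$ is bounded in $\X$ and tends to $\cG(U)$ in $L^2L^2$. It therefore converges weakly in $\X$, and (b) follows.
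\end{proof}

Let $\varrho$ be a real, even Schwartz function on $\R^2$, with integral $1$ and compactly supported Fourier transform. We denote by $S_\delta$ the convolution in $x_h$ with $\varrho_\delta=\delta^{-2}\varrho(\cdot/\delta)$. In the following estimate, it matters that the first factor on the right is the norm of $S_\delta V$ and not that of $V$.

\begin{lemma}\label{Planar}
Let $b,V\in H^1(\R^2,\R^2)$ and $H_\delta:=\int_{\R^2}S_\delta(b\cdot\nabla V)\cdot S_\delta V$. Then
$$
|H_\delta|\le C\|S_\delta V\|_{L^2}\|\nabla b\|_{L^2}\|\nabla V\|_{L^2},\qquad \lim_{\delta\to0}H_\delta=-\frac12\int_{\R^2}|V|^2\dv b .
$$
\end{lemma}

\begin{proof}
Write $S_\delta(b\cdot\nabla V)=b\cdot\nabla S_\delta V+r_\delta$, where
$$
r_\delta(x)=\int\varrho_\delta(y)\big(b(x-y)-b(x)\big)\cdot\nabla V(x-y)\,dy .
$$
We have $\|r_\delta\|_{L^1}\le C\delta\|\nabla b\|_{L^2}\|\nabla V\|_{L^2}$, and Bernstein's inequality gives $\|S_\delta V\|_{L^\infty}\le C\delta^{-1}\|S_\delta V\|_{L^2}$. The other contribution to $H_\delta$ is $-\frac12\int|S_\delta V|^2\dv b$, which we bound with $\|f\|_{L^4}^2\le C\|f\|_{L^2}\|\nabla f\|_{L^2}$. The limit holds because $b\cdot\nabla V\in L^{4/3}$ and $V\in L^4$.
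\end{proof}

The two lemmas that follow concern the vertical vorticity.

\begin{lemma}\label{Renorm}
Let $u$ be a weak solution and $\Lambda>0$. Set $F_\Lambda(s)=s^2/2$ if $|s|\le\Lambda$, and $F_\Lambda(s)=\Lambda|s|-\Lambda^2/2$ otherwise. Then, in the sense of distributions,
$$
\partial_tF_\Lambda(\omega)+\dv\big(uF_\Lambda(\omega)\big)-\Delta F_\Lambda(\omega)\le\Lambda|\Omega||\nabla u^3| .
$$
\end{lemma}

\begin{proof}
We have $\partial_t\omega+\dv(u\omega)-\Delta\omega=\Omega\cdot\nabla u^3\in L^1$. Let $\omega^\delta$ be a mollification in space. Since $\omega$ and $\nabla u$ are square integrable, the commutator lemma \cite[Lemma II.1]{DPL} shows that $(\partial_t+u\cdot\nabla-\Delta)\omega^\delta$ tends to $\Omega\cdot\nabla u^3$ in $L^1_{loc}$. Multiply by $F_\Lambda'(\omega^\delta)$, use $|F_\Lambda'|\le\Lambda$ and $F_\Lambda''\ge0$, and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{DivCurl}
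Let $B_l\subset\R^2$ be the disc of radius $l$ centred at $0$, let $V\in H^1(B_l,\R^2)$ and $0<r\le l/4$. Then
$$
\int_{B_r}|V|\le Cr\int_{B_l}\big(|\dv V|+|\partial_1V^2-\partial_2V^1|\big)+C\frac{r^2}{l}\|V\|_{L^2(B_l)} .
$$
\end{lemma}

\begin{proof}
Multiply $V$ by a cutoff supported in $B_l$ and equal to $1$ on $B_{l/2}$, and recover the product from its divergence and its curl. For almost every $x\in B_r$ this gives
$$
|V(x)|\le C\int_{B_l}\frac{|\dv V|+|\partial_1V^2-\partial_2V^1|}{|x-y|}\,dy+\frac{C}{l^2}\int_{B_l}|V| .
$$
Now integrate over $B_r$.
\end{proof}

We come to the quantitative lemma. It does not require suitability, and we have not tried to optimize the exponents.

\begin{lemma}\label{Poly}
Let $3<q<\infty$, $A\ge1$, $0<r\le\min(4^{-4},A^{-1})$ and $L=r^{-4}$. Set
$$
\Gamma_\lambda:=\,]-\lambda^2,0[\,\times\{|x_h|<L,\ |x_3|<\lambda\}.
$$
Let $u$ be a weak solution in $\Gamma_1$ such that
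$$
\cE(u,\Gamma_1)\le A,\qquad \cE(u,\Gamma_r)\le Ar,\qquad \|u^3\|_{L^pL^q(\Gamma_1)}\le r^{12}.
$$
Then $\cC(r,0)\le Cr^{\frac1{28}}A^{\frac32}$, where $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Let $\cB_j:=\,]-4^{-j},0[\,\times\{|x_h|<2^{-j}L,\ |x_3|<2^{-j}\}$, so that $\cB_0=\Gamma_1$. For $j=1,2,3$, choose a cutoff $0\le\xi_j\le1$ which equals $1$ on $\cB_j$, and vanishes outside $\cB_{j-1}$ and near its parabolic boundary. We can take its derivatives bounded by absolute constants, with $|\nabla_h\xi_j|\le C/L$. As $r^{12}=L^{-3}$, H\"older's inequality gives
\begin{equation}\label{u3L2}
\|u^3\|_{L^2(\cB_0)}\le CL^{-2}.
\end{equation}

\emph{Step 1: the gradient of $u^3$.} By \eqref{sob} and H\"older's inequality,
$$
\|u\cdot\nabla u\|_{L^{p'}L^{q'}(\cB_0)}\le\|u\|_{L^{\bar p}L^{\bar q}}\|\nabla u\|_{L^2L^2}\le CA,\qquad
\|\Omega\|_{L^{p'}L^{q'}(\cB_0)}\le CAL .
$$
From $\partial_t\Omega-\Delta\Omega=-\rot(u\cdot\nabla u)$, we get
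$$
(\partial_t-\Delta)(\xi_1\Omega)=f_0+\dv f_1,\qquad \|f_0\|_{L^{p'}L^{q'}}+\|f_1\|_{L^{p'}L^{q'}}\le CAL .
$$
Since $1<p',q'<\infty$, maximal regularity for the heat equation bounds $\nabla(\xi_1\Omega)$ by $CAL$ in the same space. As $\Delta u=-\rot\Omega$, we obtain $\|\Delta u\|_{L^{p'}L^{q'}(\cB_1)}\le CAL$. An integration by parts, justified by mollifying in space, then gives
\begin{equation}\label{gradu3}
\int_{\cB_2}|\nabla u^3|^2\le-\iint\xi_2u^3\Delta u^3+\frac12\iint|u^3|^2\Delta\xi_2\le CAL^{-2}.
\end{equation}

\emph{Step 2: the vertical vorticity.} Test Lemma \ref{Renorm} with $\xi_3$, for $\Lambda=L$, and use $F_L(\omega)\le\min(\omega^2,L|\omega|)$. For almost every $t$, with norms taken in $L^2(\cB_2)$,
$$
\int F_L(\omega(t))\,\xi_3(t)\,dx\le C\|\omega\|^2+CL\Big(\frac{\|\omega\|\|u^h\|}{L}+\|\omega\|\|u^3\|+\|\Omega\|\|\nabla u^3\|\Big)\le CA,
$$
by \eqref{u3L2} and \eqref{gradu3}. Thus $\omega^\flat:=\omega\mathbf 1_{|\omega|\le L}$ and $\omega^\sharp:=\omega-\omega^\flat$ satisfy
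\begin{equation}\label{omegasplit}
\|\omega^\flat\|_{L^\infty L^2(\cB_3)}\le CA^{\frac12},\qquad \|\omega^\sharp\|_{L^\infty L^1(\cB_3)}\le CAL^{-1}.
\end{equation}

\emph{Step 3: the velocity.} Apply Lemma \ref{DivCurl} to $u^h$ on each plane, with $l=r^{3/4}$, and integrate over $|x_3|<r$ and $-r^2<t<0$. Let $P:=\,]-r^2,0[\,\times\{|x_h|<l,\ |x_3|<r\}$, which is contained in $\cB_3$. Using $\dv_hu^h=-\partial_3u^3$ and $\cE(u,\Gamma_r)\le Ar$, we find
$$
r^{-4}\int_{Q_r(0)}|u^h|\le Cr^{-3}\int_P\big(|\omega^\flat|+|\omega^\sharp|+|\partial_3u^3|\big)+C\frac rlA^{\frac12}.
$$
By \eqref{omegasplit} and \eqref{gradu3}, the right-hand side is at most
$$
C\Big(lr^{-\frac12}A^{\frac12}+\frac{A}{rL}+\frac{A^{\frac12}}{r^3L}+\frac rlA^{\frac12}\Big)\le Cr^{\frac14}A^{\frac12}.
$$
Moreover, $r^{-4}\int_{Q_r(0)}|u^3|\le C\|u^3\|_{L^pL^q}\le Cr^{12}$, and $r^{-5/3}\int_{Q_r(0)}|u|^{10/3}\le CA^{5/3}$ by \eqref{sob}. Interpolating between $L^1$ and $L^{10/3}$, we conclude that
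$$
\cC(r,0)\le C\big(r^{\frac14}A^{\frac12}\big)^{\frac17}\big(A^{\frac53}\big)^{\frac67}=Cr^{\frac1{28}}A^{\frac32}. \qedhere
$$
\end{proof}

\section{The energy equality}

In this section we prove Theorem \ref{ThEnergy}. Here $3\le q<\infty$ and $u^3\in L^pL^q(\cO)$.

Let $\zeta,\chi\in C_c^\infty(\cO)$ be real, with $\chi=1$ near the support of $\zeta$. Set $v=\zeta u$ and $b=\chi u$, extended by zero. Then
\begin{equation}\label{loc}
\partial_tv-\Delta v+b\cdot\nabla v+\nabla(\zeta\pi)=f,
\end{equation}
where
$$
f:=(\partial_t\zeta-\Delta\zeta+u\cdot\nabla\zeta)u-2(\nabla\zeta\cdot\nabla)u+\pi\nabla\zeta\in L^{\frac32}L^{\frac32}.
$$
The fields $v,b$ lie in $L^\infty L^2\cap L^2H^1$, their third components lie in $L^pL^q$, and their divergences lie in $L^3L^3$. Note that $v=0$ on the support of $\dv b$. All terms of \eqref{loc} have compact support, so it can be tested with any smooth field. Our aim is to show that
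\begin{equation}\label{goal}
\iint|\nabla v|^2=\iint f\cdot v+\iint\zeta\pi\dv v .
\end{equation}

Let $V=\mathbb{P}_hv$ and $Z=\mathbb{Q}_hv$. Then $Z^3=v^3$ and $\dv Z=\dv v$. For $U,W\in\X$ and almost every $t$, the integral $\cT_t(U,W):=\int_{\R^3}(b\cdot\nabla U)\cdot W\,dx$ converges, and
\begin{equation}\label{anti}
\cT_t(U,W)+\cT_t(W,U)=-\int(U\cdot W)\dv b\,dx .
\end{equation}
In general, $\cT_t(U,W)$ need not be integrable in time.

Suppose however that $Y\in\X$ satisfies $Y=\mathbb{Q}_hY$, $Y^3\in L^pL^q$ and $\dv Y\in L^3L^3$. Then $\partial_jY^i=R_{ij}(\dv Y-\partial_3Y^3)$ for $i,j\in\{1,2\}$. Integrating by parts, we get
\begin{multline}\label{key}
\cT_t(Y,W)=\int b^3\,\partial_3Y\cdot W+\int(\dv Y)\,R_{ij}(b^jW^i)\\
+\int Y^3\Big(R_{ij}\partial_3(b^jW^i)-\dv_h(b^hW^3)\Big).
\end{multline}
H\"older's inequality and the boundedness of $R_{ij}$ on $L^{3/2}$ and $L^{q'}$ show that the three fields
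$$
b^3W\in L^2L^2,\qquad R_{ij}(b^jW^i)\in L^{\frac32}L^{\frac32},\qquad R_{ij}\partial_3(b^jW^i)-\dv_h(b^hW^3)\in L^{p'}L^{q'}
$$
have norms at most $C\|W\|_\X$. In particular,
$$
\lambda(W):=\int_\R\cT_t(Z,W)\,dt
$$
defines an element of $\X'$.

\emph{Testing with $Z$.} Let $Z_\delta$ be obtained by convolving $Z$ twice with an even space-time mollifier. We test \eqref{loc} with $Z_\delta$. The term with the time derivative vanishes, because $\mathbb{Q}_h$ is an orthogonal projection which commutes with convolutions. By \eqref{anti} and $v\dv b=0$, the convective term is $-\int\cT_t(Z_\delta,v)\,dt$.

As $\delta\to0$, we have $Z_\delta\to Z$ in $\X$, $\dv Z_\delta\to\dv v$ in $L^3L^3$, and $Z_\delta^3\to v^3$ weakly-$*$ in $L^pL^q$. By \eqref{key}, the convective term tends to $-\lambda(v)$. Hence
\begin{equation}\label{poloidal}
\iint|\nabla Z|^2-\lambda(v)=\iint f\cdot Z+\iint\zeta\pi\dv v .
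\end{equation}

\emph{Testing with $V$.} Define $\ell\in\X'$ by
$$
\ell(W):=\iint f\cdot W-\iint\nabla v:\nabla W-\lambda(W)-\iint b^3\,\partial_3V\cdot W .
$$
Given a test field $W$, we test \eqref{loc} with $S_\delta\mathbb{P}_hW$. The pressure disappears, and we obtain
\begin{equation}\label{eqV}
-\iint S_\delta V\cdot\partial_tW=\ell(S_\delta\mathbb{P}_hW)-\iint S_\delta(b^h\cdot\nabla_hV)\cdot\mathbb{P}_hW .
\end{equation}

For fixed $\delta$, the right-hand side is continuous in $W\in\X$. Indeed,
$$
\|S_\delta(b^h\cdot\nabla_hV)\|_{L^{3/2}_h}\le C_\delta\|b\|_{L^2_h}\|\nabla_hV\|_{L^2_h}.
$$
Here $\|b\|_{L^2_h}$ belongs to $L^6(dt\,dx_3)$, because $\sup_{x_3}\|b\|^2_{L^2_h}\le2\|b\|_{L^2}\|\partial_3b\|_{L^2}$. So $S_\delta(b^h\cdot\nabla_hV)\in L^{3/2}L^{3/2}$.

We may thus apply Lemma \ref{Chain}(b) to $U=S_\delta V$. The factor $G(e_U)$ does not depend on $x_h$, so $\mathbb{P}_h\cG(U)=\cG(U)$, and \eqref{eqV} yields
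$$
\ell\big(S_\delta\cG(S_\delta V)\big)=\iint G(e_{S_\delta V})\,H_\delta\,dx_3\,dt .
$$
Here $H_\delta(t,x_3)$ is the quantity of Lemma \ref{Planar} for $b^h$ and $V$ on the plane of height $x_3$.

Since $\sqrt s\,G(s)$ is bounded, Lemma \ref{Planar} dominates the integrand by $C\|\nabla_hb\|_{L^2_h}\|\nabla_hV\|_{L^2_h}$, which is integrable and independent of $\delta$. On the left, $S_\delta\cG(S_\delta V)$ tends weakly to $\cG(V)$ in $\X$, by Lemma \ref{Chain}(a). Letting $\delta\to0$, we get for $W=\cG(V)$
$$
\ell(W)=-\frac12\iint(V\cdot W)\dv_hb^h=-\frac12\iint(V\cdot W)\dv b-\frac12\iint b^3\,\partial_3(V\cdot W).
$$

The first and last members are continuous in $W\in\X$. Now take $G=G_0(\cdot/M)$, with $G_0(0)=1$. By Lemma \ref{Chain}(a), $\cG(V)$ is bounded in $\X$ uniformly in $M$, and it tends to $V$ in $L^2L^2$ as $M\to\infty$. The equality of the first and last members therefore holds for $W=V$. The terms containing $b^3$ cancel, which leaves
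\begin{equation}\label{toroidal}
\iint|\nabla V|^2+\lambda(V)-\frac12\iint|V|^2\dv b=\iint f\cdot V .
\end{equation}

\emph{Conclusion.} By \eqref{anti},
$$
\lambda(V)-\lambda(v)=-\lambda(Z)=\frac12\iint|Z|^2\dv b .
$$
On the support of $\dv b$ we have $Z=-V$. Adding \eqref{poloidal} and \eqref{toroidal} thus gives \eqref{goal}.

Substituting the expressions of $v$ and $f$ in \eqref{goal}, we find, for $\phi=\zeta^2$,
$$
2\iint\phi|\nabla u|^2=\iint|u|^2(\partial_t\phi+\Delta\phi)+\iint(|u|^2+2\pi)\,u\cdot\nabla\phi .
$$
Any $\phi\in C_c^\infty(\cO)$ equals $\frac14\big((\phi+\psi)^2-(\phi-\psi)^2\big)$, where $\psi$ is a test function equal to $1$ on the support of $\phi$. So the identity holds for every $\phi$, and Theorem \ref{ThEnergy} is proved. \qed

\section{Case of a Lorentz space in time}\label{SecLorentz}

We now assume that $3<q<\infty$ and $u^3\in L^pL^q(\cO)$. By Theorem \ref{ThEnergy}, the solution is suitable. We prove two lemmas under this assumption alone, and then deduce Theorem \ref{ThReg}.

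Fix $(t_0,x_0)\in\cO$. As in \cite{NP}, we place our cutoff in a region where $u$ is regular. By Lemma \ref{Classical}(b), almost every small sphere centred at $x_0$ contains no singular point at time $t_0$. The singular set is closed in $\cO$, so there are $R>0$, $0<\kappa\le R/8$ and $0<r_0\le\min(\kappa,1)$ with the following properties. With $I:=[t_0-4r_0^2,t_0+4r_0^2]$, the set $I\times\overline B(x_0,2R)$ lies in $\cO$, and all points of the shell
$$
I\times\{R-2\kappa\le|x-x_0|\le R+2\kappa\}
$$
are regular. By Lemma \ref{Classical}(a), $u$ and its space derivatives are bounded on this shell. From now on, constants may depend on the solution and on these choices.

Let $\zeta\in C_c^\infty(B(x_0,R))$, with $0\le\zeta\le1$ and $\zeta=1$ on $B(x_0,R-\kappa)$. For $t\in I$, we set
$$
v:=\zeta u,\qquad w:=u^3\mathbf 1_{B(x_0,R)},\qquad \pi_0:=(-\Delta)^{-1}\dv\dv(v\otimes v),\qquad \pi_1:=\pi-\pi_0 .
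$$
Both $\pi_0$ and $\pi_1$ are locally in $L^{3/2}$. The function $\Delta\pi_0$ is bounded on the shell, and $\Delta\pi_1$ is bounded on $I\times B(x_0,R+2\kappa)$. Interior elliptic estimates give
\begin{equation}\label{press}
\pi_0\in L^{\frac32}\big(I,L^\infty(\operatorname{supp}\nabla\zeta)\big),\qquad \nabla\pi_1\in L^{\frac32}\big(I,L^\infty(B(x_0,R))\big).
\end{equation}

Let $g(t):=\|w(t)\|_{L^q}$ and $r_k:=2^{-k}r_0$. Define
$$
\gamma_k:=r_k^{-1}\|g^*\|_{L^\sigma(]0,r_k^2[)},\qquad\text{where}\quad \frac1\sigma=1-\frac3{2q}=\frac12+\frac1p .
$$
Cutting $]0,r_k^2[$ into the intervals $]r_{j+1}^2,r_j^2[$, we see that
$$
\gamma_k\le\sum_{j\ge k}2^{k-j}\,r_j^{2/p}g^*(r_{j+1}^2).
$$
Hence $(\gamma_k)\in\ell^p$, and $(\gamma_k)\in\ell^1$ if $u^3\in L^{p,1}L^q$.

The first lemma is a local form of the estimates of \cite{CW,WWZ}.

\begin{lemma}\label{Slab}
There is a constant $C$ such that the nonincreasing function
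$$
\cA(r):=C\exp\Big(C\sum_{k\ge1,\ r_k\ge r}\gamma_k\Big)
$$
satisfies $\cE(v,\Sigma_r(s,a))\le r\cA(r)$ whenever $0<r\le r_0$, $|s-t_0|\le2r_0^2$ and $a\in\R$.
\end{lemma}

\begin{proof}
Write $\Sigma^k=\Sigma_{r_k}(s,a)$, $E_k=r_k^{-1}\cE(v,\Sigma^k)$ and $\mathbf E_k=1+\max_{j\le k}E_j$. For $n\ge1$, let
$$
\Phi:=\tau^{-\frac12}\exp\Big(-\frac{(x_3-a)^2}{4\tau}\Big),\qquad \tau:=s-t+r_n^2 .
$$
Then $(\partial_t+\Delta)\Phi=0$, and $\Phi\ge c/r_n$ on $\Sigma^n$. We use $\zeta^2\Phi$ in the local energy equality, starting from a generic time in $]s-r_0^2,s-r_0^2/2[$.

The following contributions are bounded independently of $n$, $s$ and $a$.
\begin{itemize}
\item The initial term, because $\tau\ge r_0^2/2$ at that time.
\item The term containing $\pi_1$. It equals $-2\iint\zeta^2\Phi\,u\cdot\nabla\pi_1$, so its size is at most $C\int\tau^{-1/4}\|\nabla\pi_1\|_{L^\infty}dt$, which is bounded by \eqref{press}.
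\item The other terms containing a derivative of $\zeta$, and the term $\iint|u|^2|\nabla\zeta|^2\Phi$ needed to pass from $\zeta\nabla u$ to $\nabla v$. Here we use the boundedness of $u$ on the shell, \eqref{press}, and the bounds $\int\Phi\,dx_3\le C$ and $\int|\partial_3\Phi|\,dx_3\le C\tau^{-1/2}$.
\end{itemize}

The remaining term is $\iint(|v|^2+2\zeta^2\pi_0)\,w\,\partial_3\Phi$. For $s-r_0^2<t<s$, we have
$$
|\partial_3\Phi|\le \frac{C}{\tau+(x_3-a)^2}\le C+C\sum_{k=1}^nr_k^{-2}\mathbf 1_{\Sigma^k}.
$$
Therefore
\begin{equation}\label{En}
E_n\le C+C\sum_{k=1}^nr_k^{-2}\int_{\Sigma^k}(|v|^2+|\pi_0|)\,|w| .
\end{equation}

Fix $k$, and split $\pi_0$ according to the height of its source $v\otimes v$. Let $\pi_0'$ be generated by the region $|x_3-a|<r_{k-1}$. The Calder\'on-Zygmund theorem in $L^{q'}$ and \eqref{sob} give
$$
r_k^{-2}\int_{\Sigma^k}(|v|^2+|\pi_0'|)\,|w|\le Cr_k^{-2}\|g\|_{L^\sigma(]s-r_k^2,s[)}\|v\|^2_{L^{4q/3}L^{2q'}(\Sigma^{k-1})}\le C\gamma_kE_{k-1}.
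$$

For $0\le j\le k-2$, let $\pi_{0,j}$ be generated by the region $r_{j+1}\le|x_3-a|<r_j$. This region is at vertical distance at least $r_{j+2}$ from $\Sigma^k$. The kernel is bounded by $C|x|^{-3}$, whose $L^{q'}_h$ norm is $C|x_3|^{-1-2/q}$. By Minkowski's inequality, $\|\pi_{0,j}\|_{L^{q'}_h}\le Cr_j^{-2/q}E_j$ on $\Sigma^k$. Since $\|g\|_{L^1(]s-r_k^2,s[)}\le r_k^{1+3/q}\gamma_k$, it follows that
$$
r_k^{-2}\int_{\Sigma^k}|\pi_{0,j}||w|\le C\gamma_k\Big(\frac{r_k}{r_j}\Big)^{\frac2q}E_j .
$$
In the same way, the region $|x_3-a|\ge r_0$ contributes at most $C\gamma_k$.

Summing over $j$, we turn \eqref{En} into $\mathbf E_n\le C+C\sum_{k=1}^n\gamma_k\mathbf E_{k-1}$. The discrete Gr\"onwall lemma gives the claim for $r=r_n$. Other radii follow by inclusion.
\end{proof}

Let $\cU:=\{|t-t_0|<r_0^2,\ |x-x_0|<R/4\}$. Lemma \ref{Slab}, \eqref{sob} and H\"older's inequality give
\begin{equation}\label{cubic}
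r^{-2}\int_{\Sigma_r(s,a)}|v|^3\le C\cA(r)^{\frac32}.
\end{equation}
If $z\in\cU$, then $v=u$ on $Q_{r_0}(z)$, so \eqref{cubic} bounds $\cC(r,z)$. Iterating Lemma \ref{Classical}(d) with a fixed small $\theta$, we obtain
\begin{equation}\label{Dbound}
\cD(r,z)\le C\cA(r)^{\frac32},\qquad z\in\cU,\quad 0<r\le r_0 .
\end{equation}

\begin{lemma}\label{Good}
There is a constant $A_0$ with the following property. Let $A\ge A_0$ and $\rho>0$ satisfy
\begin{equation}\label{param}
\rho A^{560}\le r_0,\qquad \cA(\rho A^{-140})\le A .
\end{equation}
Call $z=(s,y)\in\cU$ \emph{good} if
$$
\text{\rm(i)}\quad\|w\|_{L^pL^q(\Sigma_\rho(s,y_3))}\le A^{-1680}\qquad\text{or}\qquad\text{\rm(ii)}\quad\cC(\rho,z)\le A^{-4}.
$$
Then $|u|+|\nabla u|^{1/2}\le A^{142}/\rho$ almost everywhere on any open set of good points.
\end{lemma}

\begin{proof}
In case (i), we apply Lemma \ref{Poly} with $r=A^{-140}$ to the rescaled solution $\rho\,u(s+\rho^2t,y+\rho x)$. By the first condition in \eqref{param}, the box $\Gamma_1$ corresponds to a region where $\zeta=1$. The two energy bounds follow from Lemma \ref{Slab} and the second condition. We get $\cC(\rho A^{-140},z)\le CA^{-7/2}$.

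Thus, in both cases, $\cC(\rho',z)\le CA^{-7/2}$ for some $\rho'\in\{\rho A^{-140},\rho\}$. Take $\theta=A^{-8/5}$. By \eqref{Dbound} and Lemma \ref{Classical}(d),
$$
\cC(\theta\rho',z)+\cD(\theta\rho',z)\le C\theta A^{\frac32}+C\theta^{-2}A^{-\frac72}\le CA^{-\frac1{10}}.
$$
If $A_0$ is large, Lemma \ref{Classical}(c) applies and gives
$$
|u|+|\nabla u|^{\frac12}\le\frac{C}{\theta\rho'}\le \frac{A^{142}}{\rho}\quad\text{on }Q_{\theta\rho'/2}(z).
$$
The radii of these cylinders are bounded below. So each point of an open set of good points lies inside the cylinder attached to a slightly later good point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThReg}]
The first assumption reduces to the second. Indeed, as $D$ is bounded, we may first assume $q<\infty$. On a bounded interval, $L^p$ then embeds in $L^{p_0,1}$, where $p_0<p$ is given by $\frac2{p_0}+\frac3q=1$.

Under the second assumption, $(\gamma_k)$ is summable, so $\cA$ is bounded by a constant $A\ge A_0$. Since $p<\infty$, the norm $\|g\|_{L^p(]s-\rho^2,s[)}$ tends to $0$ with $\rho$, uniformly in $s$. For small $\rho$, \eqref{param} holds and every point of $\cU$ satisfies (i). By Lemma \ref{Good}, $u$ is bounded in $\cU$. As $(t_0,x_0)$ was arbitrary, Lemma \ref{Classical}(a) ends the proof.
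\end{proof}

\section{The scaling invariant Lebesgue case}

We finally prove Theorem \ref{ThCrit}, keeping the setting of Section \ref{SecLorentz}. The compact set $K$ is covered by finitely many neighbourhoods $\cU$, so it is enough to establish the covering property in one of them.

Since $(\gamma_k)\in\ell^p$, we have $\sum_{k\le n}\gamma_k\le Cn^{1-1/p}$. Hence there is a constant $C_1$ such that, for small $\rho$,
$$
\cA(\rho^2)\le A:=\exp\big(C_1|\log\rho|^{1-\frac1p}\big).
$$
As $\rho\to0$, $A$ tends to infinity more slowly than any power of $1/\rho$. For small $\rho$ we thus have $A\ge A_0$, $\rho A^{560}\le r_0$ and $\rho A^{-140}\ge\rho^2$, and Lemma \ref{Good} applies.

Call a point of $\cU$ \emph{bad} if it is not good. Consider bad points $z_i=(s_i,y_i)$, $1\le i\le M$, whose cylinders $Q_\rho(z_i)$ are pairwise disjoint. We bound $M$ in two steps.

First, each slab $\Sigma_\rho(s_i,y_{i,3})$ is contained in a slab $\Sigma_{2\rho}(s',a')$ with $s'\in\rho^2\mathbb Z$, $a'\in\rho\mathbb Z$ and $|s'-t_0|\le2r_0^2$. These lattice slabs have bounded overlap. With $m=\max(p,q)$, we have
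$$
\sum_{s',a'}\|w\|^m_{L^pL^q(\Sigma_{2\rho}(s',a'))}\le C\|w\|^m_{L^pL^q}.
$$
To see this, sum first in $a'$, using $\ell^q\subset\ell^p$ if $q\le p$ and Minkowski's inequality if $q>p$. Then sum in $s'$, using $m\ge p$. Since (i) fails at every $z_i$, at most $CA^{1680m}$ lattice slabs occur.

Second, since (ii) also fails, each $Q_\rho(z_i)$ carries an amount at least $\rho^2A^{-4}$ of the integral of $|v|^3$. By \eqref{cubic}, a lattice slab carries at most $C\rho^2A^{3/2}$. It therefore contains at most $CA^{11/2}$ of the cylinders. Altogether,
$$
M\le CA^{1680m+\frac{11}2}.
$$

Now choose the family $(z_i)$ maximal. Every bad point then belongs to one of the closed sets
$$
\{|t-s_i|\le\rho^2,\ |x-y_i|\le2\rho\},
$$
each of which is covered by a bounded number of closed cylinders of radius $\rho$. The complement of these sets in $\cU$ is open and consists of good points. By Lemma \ref{Good}, its points are regular, and $|u|+|\nabla u|^{1/2}\le A^{142}/\rho$ almost everywhere on it. This is the covering property, with $N(\rho)$ a fixed power of $A$.

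Since $\log N(\rho)=o(|\log\rho|)$, the singular points in $K$ form a set of parabolic box dimension zero.

It remains to prove the integrability. Let $\rho_j=2^{-j}$ and $\Lambda_j=N(\rho_j)/\rho_j$, and let $K_j$ be the union of the cylinders removed at scale $\rho_j$. For $j_0$ large and $k\in\{0,1\}$, we have almost everywhere on $K$
$$
|\nabla^ku|\le\Lambda_{j_0}^{k+1}+\sum_{j\ge j_0}\Lambda_{j+1}^{k+1}\mathbf 1_{K_j}.
$$
As $\|\mathbf 1_{K_j}\|_{L^\alpha L^\beta}\le CN(\rho_j)\rho_j^{2/\alpha+3/\beta}$, it follows that
$$
\|\nabla^ku\|_{L^\alpha L^\beta(K)}\le C+C\sum_{j\ge j_0}N(\rho_{j+1})^{k+2}\,\rho_j^{\frac2\alpha+\frac3\beta-k-1}.
$$
The series converges whenever $\frac2\alpha+\frac3\beta>k+1$. This completes the proof of Theorem \ref{ThCrit}. \qed

\end{document}
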